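\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\YY}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Small Resolutions in Every Characteristic]{Gorenstein Threefold Singularities with Small Resolutions in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A flop of a smooth threefold $Y$ begins with a map $\pi\colon Y\to X$ which contracts finitely many rational curves to a Gorenstein singular point $P$. Over the complex numbers, Reid \cite{R} showed that a general hyperplane section through $P$ has a rational double point, and that $\pi$ partially resolves it. A flop thus determines a Dynkin diagram with some marked vertices. Katz and Morrison \cite{KM} proved that when a single curve is contracted, exactly six marked diagrams occur, one for each value of Koll\'ar's length \cite{CKM}. Kawamata \cite{Kw} later found a short geometric proof. Brown and Wemyss \cite{BW} have recently classified these flops analytically. They record as open the analogue of the Katz--Morrison theorem for crepant contractions of a divisor to a curve.

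All of this work is in characteristic zero. In characteristic $p$, Tanaka \cite{Ta} proved that $X$ is a hypersurface double point and that the flop is again smooth. But the invariant theory used in \cite{KM} requires division by small primes, and Kawamata's proof begins with Bertini's theorem. Hirokado \cite{H} has shown that non-isolated compound Du Val singularities do misbehave in characteristic 2.

In this paper we determine which marked diagrams occur in every characteristic, equal or mixed, and for any number of exceptional curves. The answer is the same in all residue characteristics other than 2. In particular, the theorem of Katz and Morrison holds even in characteristics 3 and 5, and it holds for divisor-to-curve contractions as well as for flops.

In residue characteristic 2 the theorem is false. There is exactly one more type of simple flop: it has length 3, and its general hyperplane section is $E_7$ instead of $E_6$. When several curves are allowed, there is also an infinite family of new diagrams of type $D_n$.

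Our method grows out of Kawamata's idea of comparing two hyperplane sections on $Y$. The singular points of the inverse image of a general section are of two kinds: some stay fixed as the section varies, and the others move along the exceptional curves. The fixed points behave in the same way in all characteristics. The moving points are cut out by a linear system on a rational curve, and the new diagrams arise precisely when this system is inseparable. No machine computation is needed.

Section 1 states the main theorem, and section 2 collects facts about rational double points. In section 3 we prove Reid's lemma in a form which keeps track of characteristic 2. Fixed points are treated in section 4 and moving points in section 5. Section 6 constructs the examples.

\section{Tame and wild subgraphs, and the statement of the main theorem.}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $(R,\mm)$ be a complete normal Gorenstein local domain of dimension 3 with residue field $k$. We do not assume that $R$ contains a field. Put $X=\Spec R$, with closed point $P$.

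Throughout the paper, $\pi\colon Y\to X$ is a projective birational morphism such that $Y$ is regular, $K_Y=\pi^*K_X$, and $\pi^{-1}(P)$ has dimension 1. It is a \emph{small resolution} if it is an isomorphism over $X-P$.

For $t\in\mm$, let $X_t\subset X$ and $Y_t\subset Y$ be the divisors of $t$. A statement holds for \emph{general} $t$ if it holds for every $t$ whose class lies in some dense open subset of $\mm/\mm^2$.

Suppose that $X_t$ is a rational double point, and let $\Gamma$ be the dual graph of its minimal resolution. By lemma~\ref{partial} below, the components of $\pi^{-1}(P)$ correspond to a set of vertices $\Gamma_0\subset\Gamma$. As in \cite{KM}, we call $\Gamma_0\subset\Gamma$ the \emph{partial resolution graph}. The connected components of $\Gamma-\Gamma_0$ correspond to the singular points of $Y_t$.

We number vertices as in \cite{KM}. The diagram $A_{h-1}$ is a chain $v_1,\dots,v_{h-1}$. The diagram $D_n$ is a chain $v_1,\dots,v_{n-2}$ with $v_{n-1}$ and $v_n$ joined to $v_{n-2}$. The diagram $E_n$ is a chain $v_1,\dots,v_{n-1}$ with $v_0$ joined to $v_3$. Table~\ref{forms} lists the multiplicities of the vertices in the fundamental cycle, the largest multiplicity $\ell(\Gamma)$, and the Coxeter number $h(\Gamma)$. Its last two columns are explained in section 2.

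\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\Gamma$ & multiplicities & $\ell$ & $h$ & standard form & weights\\ \hline
$A_{h-1}$ & $1,\dots,1$ & 1 & $h$ & $xy-z^h$ & $(i,h-i,1)$\\
$D_n$ & $1,2,\dots,2;1,1$ & 2 & $2n-2$ & $x^2+y^2z+M_n$ & $(n-1,n-2,2)$\\
$E_6$ & $1,2,3,2,1;2$ & 3 & 12 & $x^2+xz^2+y^3$ & $(6,4,3)$\\
$E_7$ & $2,3,4,3,2,1;2$ & 4 & 18 & $x^2+y^3+yz^3$ & $(9,6,4)$\\
$E_8$ & $2,4,6,5,4,3,2;3$ & 6 & 30 & $x^2+y^3+z^5$ & $(15,10,6)$\\ \hline
\end{tabular}
\medskip
\caption{Here $0<i<h$; $M_n=xz^{(n-1)/2}$ for $n$ odd, and $M_n=yz^{n/2}$ for $n$ even.}
\label{forms}
\end{table}

\begin{definition}
A connected subgraph $\Delta\subset\Gamma$ is \emph{tame} if $h(\Delta)\le\ell(\Gamma)$. It is \emph{wild} if either
\begin{enumerate}
\item $\Gamma=E_7$ and $\Delta=\{v_0,v_3,v_4,v_5,v_6\}$, of type $A_5$; or
\item $\Gamma=D_n$ and $\Delta=\{v_{n-r+1},\dots,v_n\}$, of type $D_r$, with $3\le r\le n/2$.
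\end{enumerate}
Here $D_3=A_3$.
\end{definition}

\begin{maintheorem}
For general $t$, the surface $X_t$ is a rational double point, and its partial resolution graph $\Gamma_0\subset\Gamma$ does not depend on $t$. If $p\ne2$, every component of $\Gamma-\Gamma_0$ is tame. If $p=2$, every component is tame or wild.

Conversely, every pair $\emptyset\ne\Gamma_0\subset\Gamma$ satisfying this condition is the graph of the general hyperplane section of some small resolution with residue field $k$. One can take $R$ to be a $k$-algebra, and if $p>0$ one can also take $R$ to have mixed characteristic.
\end{maintheorem}

When $\Gamma_0$ is a single vertex, its multiplicity is the length. Inspection of the diagrams gives the following.

\begin{corollary}
Suppose that $\pi^{-1}(P)$ is irreducible. If $p\ne2$, the graph of the general hyperplane section is
\[(A_1,v_1),\quad (D_4,v_2),\quad (E_6,v_3),\quad (E_7,v_3),\quad (E_8,v_4),\quad (E_8,v_3)\]
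according as the length is $1,2,3,4,5,6$. If $p=2$, exactly seven graphs occur: these six, and the graph $(E_7,v_2)$ of length $3$.
\end{corollary}

\begin{corollary}
Suppose that $\pi^{-1}(P)$ has $s$ components and that the general hyperplane section has type $D_n$. Then $n\le2s+2$ if $p\ne2$, and $n\le4s$ if $p=2$. Both bounds are attained for every $s$.
\end{corollary}

\begin{remark}
In characteristics $2$, $3$ and $5$, a rational double point is not determined by its graph \cite{A3}. Like the theorem of \cite{KM}, ours is a statement about graphs. We do not determine Artin's finer invariant.
\end{remark}

\section{Rational double points and weights.}

Let $O$ be a complete regular local ring with residue field $k$, with a chosen regular system of parameters. After fixing representatives for $k$ (including 0 and 1), we can expand each element of $O$ in monomials. Positive weights for the parameters define a filtration of $O$ whose graded ring is a polynomial ring over $k$. Each nonzero element then has a \emph{weight} and an \emph{initial form}; we put $\wt(0)=\infty$. In mixed characteristic, $p$ is simply an element of positive weight.

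We identify a vertex $E$ of a resolution graph with the corresponding curve, and write $\nu_E$ for the order of vanishing along it. We use two groups of standard facts.

\medskip
\noindent(R1) Let $O$ have parameters $x,y,z$. If the initial form of $g\in O$ is a standard form from table~\ref{forms}, for the weights shown, then $O/(g)$ is a rational double point of that type. Every rational double point arises in this way. The induced filtration of $O/(g)$ is that of $\nu_E$, where $E=v_i$ in type $A$ and $E$ is the trivalent vertex otherwise. In type $D_n$ the weights $(j+1,j,2)$ similarly give $v_j$, for $2\le j\le n-2$. In type $E_7$ the weights $(6,4,3)$ give $v_2$.

\medskip
This is the classification of \cite[\S24]{L}, which does not require a coefficient field. (Each standard form has an isolated singularity in every characteristic. The weighted blowup therefore has one exceptional curve, which is rational of discrepancy 0, and has toric singular points which are resolved by the arms of the diagram.) In type $A$, repeated use of the identity
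\begin{equation}\label{split}
xy+xA+yB=(x+B)(y+A)-AB
\end{equation}
makes $g$ a unit multiple of $xy-z^h$ without changing the filtration.

\medskip
\noindent(R2) Let $Z=\sum m_EE$ be the fundamental cycle on the minimal resolution of a rational double point. The maximal ideal generates $\OO(-Z)$, and its $e$-th power is $H^0(\OO(-eZ))$. A regular curve through the point meets just one exceptional curve $E$; it does so transversally, and $m_E=1$. The exceptional curves of a partial resolution are isomorphic to $\PP^1$. See \cite{A1}, \cite{L}.

\medskip
Since the exceptional curves have self-intersection $-2$, every regular function $g$ satisfies
\begin{equation}\label{convex}
2\nu_E(g)\ge\sum_{E'\text{ adjacent to }E}\nu_{E'}(g).
\end{equation}

\begin{lemma}\label{partial}
If $X_t$ is a rational double point, then $Y_t$ is normal, and it is obtained from the minimal resolution of $X_t$ by contracting some exceptional curves.
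\end{lemma}

\begin{proof}
The scheme $X$ is regular along $X_t-P$, so the crepant map $\pi$ is an isomorphism there. Hence $Y_t$ is an integral Gorenstein surface, birational to $X_t$. By adjunction, a generator of $\omega_{X_t}$ generates $\omega_{Y_t}$. On the normalization of $Y_t$ this generator has poles along the conductor. But it has no poles on any normal model, because $X_t$ is canonical. So $Y_t$ is normal and all its exceptional curves have discrepancy 0. Such curves appear on the minimal resolution.
\end{proof}

\section{Reid's lemma in arbitrary characteristic.}

Let $\Omega$ generate $\omega_R$. Since $Y$ is regular and $\Omega$ generates $\omega_Y$, the form $\Omega$ has no poles on any normal model of $X$. Since $\pi^{-1}(P)$ has codimension 2 in $Y$,
\begin{equation}\label{terminal}
\text{$\Omega$ vanishes along every prime divisor lying over $P$.}
\end{equation}

For terminal points of varieties in characteristic $p$, the next lemma is due to Tanaka \cite{Ta}. We give a different proof, which applies in mixed characteristic. The use of the Brian\c con--Skoda theorem to control multiplicities follows \cite{HW}.

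\begin{lemma}\label{double}
We have $R=S/(F)$, where $(S,\nn)$ is a complete regular local ring of dimension $4$ and $F$ has order $2$.
\end{lemma}

\begin{proof}
The ring $R$ is not regular, since $\pi$ is crepant and is not an isomorphism. It suffices to show that the multiplicity $e$ is at most 2. Let $\fq$ be a minimal reduction of $\mm$, so that $R/\fq$ is Gorenstein of length $e$.

Because $\Omega$ has no poles, $R$ is pseudo-rational. By Lipman and Teissier \cite[Theorem 2.1]{LT}, the integral closure of $\fq^3$ is then contained in $\fq$, so $\mm^3\subset\fq$. If $\mm^2\subset\fq$, then $e\le2$.

Otherwise $R/\fq$ has Hilbert function $(1,e-2,1)$, and $R$ has embedding dimension $e+1$. Sally \cite{S} proved that a Gorenstein local ring of embedding dimension $e+\dim R-2$ has a Gorenstein associated graded ring. So the blowup $B$ of $\mm$ is Gorenstein, and its exceptional divisor $D$ has $\omega_D=\OO_D(-1)$ and $H^1(\OO_D(n))=0$ for all $n$. By adjunction $\omega_B|_D$ is trivial. A trivialization lifts to all thickenings of $D$, and hence to $B$. Thus $\Omega$ generates $\omega_B$. On the normalization of $B$ it therefore has order at most 0 along the components of $D$, contrary to \eqref{terminal}.
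\end{proof}

Let $x,y,z,w$ be parameters of $S$. We lift a general $t$ to $S$ and put $O=S/(t)$. Then $x,y,z$ are parameters of $O$, and
\[w\equiv az+by+cx\]
modulo the square of its maximal ideal, where $(a,b,c)\in k^3$ is general. We deal first with the most delicate case of Reid's lemma.

\begin{lemma}\label{wildD}
Let $p=2$ and $F\in x^2+y^2z+x\nn^2+\nn^4$. Suppose that for some $d\ge4$, the initial form of $F$ for the weights $(d,d-1,2,2)$ is $x^2+y^2z+G(z,w)$, with $G_w=\partial G/\partial w\ne0$. Call a monomial \emph{odd} if $x$ or $y$ has odd exponent in it. Let $W$ be the least of $3d-3$, of $2d+\wt(2)$, and of the weights of the odd monomials occurring in $F$.

Then for general $t$ the surface $X_t$ has type $D_n$, where $n=W-d+1$. In particular, $d+2\le n\le2d-2$.
\end{lemma}

\begin{proof}
The bounds follow from $2d<W\le3d-3$. Give $O$ the weights $(d,d-1,2)$. Let $J\subset O$ be generated by $x^2$, $y^2z$, $z^d$, and all monomials of weight greater than $W$.

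Since $y^3$ and $y^2w$ do not occur in $F$, eliminating $w$ shows that $F$ is congruent modulo $J$ to a combination of monomials $xz^s$, $yz^s$, $xyz^s$ of weight exactly $W$. Just one monomial of the first two kinds has this weight, namely $M_n$. Its coefficient in $k$ is $\kappa_0(a)+b\kappa_2(a)$. Here the polynomial $\kappa_0$ comes from the terms of weight $W$ in $F$ which are linear in $(x,y)$. The polynomial $\kappa_2$ is $G_w(1,a)$ if $W=3d-3$, and is 0 otherwise.

Let $l$ be the order of $F$ in the discrete valuation ring $O/(x,y)$; initially $l=d$. If $l\le n-2$, we substitute
\[x\mapsto x+ez^{l/2}\quad(l\text{ even}),\qquad y\mapsto y+ez^{(l-1)/2}\quad(l\text{ odd}),\]
where $e^2$ reduces to the coefficient of $z^l$. This increases $l$, because the terms $xz^s$ of $F$ have $2s\ge n-1>l$, and the terms $yz^s$ have $2s\ge n>l+1$. We repeat until $l\ge n-1$.

The cross term produced from $x^2$ or $y^2z$ has weight at least $\wt(2)+d+l$. So the substitutions with $l>d$ do not change the coefficient of $M_n$. The first substitution has $e^2=G(1,a)$, and adds $e\kappa_1(a)$ to that coefficient for a polynomial $\kappa_1$. If $W$ is odd, $\kappa_1$ comes from the terms $xyz^sw^{s'}$ of weight $W$. If $W=2d+\wt(2)$, then $\wt(2)\le d-3$, so the initial form of 2 is a form in $z,w$; in this case $W$ is even and $\kappa_1$ comes from that form. Otherwise $\kappa_1=0$.

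The final coefficient $\kappa$ of $M_n$ therefore satisfies
\[\kappa^2=\kappa_0(a)^2+G(1,a)\kappa_1(a)^2+b^2\kappa_2(a)^2.\]
By the definition of $W$, some $\kappa_i$ is nonzero. Since $G(1,a)$ is not a square in $k(a)$, we get $\kappa\ne0$ for general $(a,b)$.

For the weights $(n-1,n-2,2)$, the initial form of $F$ is now $x^2+y^2z+\kappa M_n+\kappa'z^{n-1}$. One more substitution of the same shape, followed by a scaling, makes it standard.
\end{proof}

The case division in the next proof is the classical one for compound Du Val points; compare \cite{R} and, in arbitrary characteristic, \cite{IR}.

\begin{proposition}\label{reid}
For general $t$, the surface $X_t$ is a rational double point whose type $\Gamma$ does not depend on $t$.

If $\Gamma=E_n$, or $\Gamma=D_n$ with $n\ge5$, then there are a divisorial valuation $\nu$ centered at $P$ and a vertex $E\in\Gamma$ with the following properties. The log discrepancy of $\nu$ is $\mu+1$, where $\mu=\nu(\mm)$. Any given nonzero $g\in R$ satisfies $\nu(g)=\nu_E(g|_{X_t})$ for general $t$. Finally, one of the following holds.
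\begin{enumerate}
\item[(i)] $\Gamma=E_n$, $E=v_3$, and $\mu=\ell(\Gamma)$.
\item[(ii)] $p=2$, $\Gamma=E_7$, $E=v_2$, and $\mu=3$.
\item[(iii)] $\Gamma=D_n$, $E=v_{d-1}$, and $\mu=2$, where either $n=d+1$, or $p=2$ and $d+2\le n\le2d-2$. Moreover, there is $y\in R$ with $\nu(y)=d-1$ such that $\nu_{v_j}(y|_{X_t})=j$ for $2\le j\le d-1$ and general $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{bound}
\wt F<4\text{ for the weights }(2,1,1,1),\qquad \wt F<6\text{ for }(3,2,1,1).
\end{equation}
Indeed, the weighted blowup of $\Spec S$ is regular off finitely many points. If the inequality failed, adjunction would show that $\Omega$ has order at most 0 along the exceptional divisors of the normalized proper transform of $X$. This contradicts \eqref{terminal}.

\emph{Type $A$.} If the quadratic part of $F$ is irreducible, its general plane section is a smooth conic, and $\Gamma=A_1$. Suppose that it is $xy$. Since $R$ is a domain, \eqref{split} leads after finitely many steps to $F\in xy+G(z,w)+\nn^{h+1}$, with $G$ a nonzero form of degree $h\ge3$. Applying \eqref{split} again in $O$ gives type $A_{h-1}$ whenever $G(1,a)\ne0$.

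We may now assume $F\in x^2+\Phi(y,z,w)+x\nn^2+\nn^4$, with $\Phi$ a cubic form. By \eqref{bound}, $\Phi\ne0$. If $\Phi$ is reduced, a general line meets it in three distinct points, and $\Gamma=D_4$. Otherwise we may take $\Phi=y^2z$ or $\Phi=y^3$.

\emph{Type $D$.} Let $\Phi=y^2z$, and use the weights $(d,d-1,2,2)$. For $d=3$ the initial form is $x^2+y^2z$. If this is the initial form for $d-1$, then the initial form for $d$ is
\[x^2+y^2z+xB+G\quad(d\text{ even}),\qquad x^2+y^2z+yB+G\quad(d\text{ odd}),\]
with $B$ and $G$ forms in $z,w$.

If the discriminant $B^2-4G$, respectively $B^2-4zG$, is nonzero, then $\Gamma=D_{d+1}$. If it vanishes and $p\ne2$, completing the square restores the initial form $x^2+y^2z$. If it vanishes and $p=2$, then $B=0$. In that case either lemma~\ref{wildD} applies, or $G_w=0$; then $G$ is a square or $z$ times a square, and we can again restore $x^2+y^2z$. The process stops, since otherwise $F\in(x,y)^2$ in the limit and $R$ would not be normal.

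\emph{Type $E$.} Let $\Phi=y^3$. We write $g_i$ for a form of degree $i$ in $z,w$. For the weights $(6,4,3,3)$, the initial form is $x^2+xg_2+g_4+y^3$. If $g_2^2\ne4g_4$, then $\Gamma=E_6$.

If $x^2+xg_2+g_4$ is a square, we change $x$ to make $g_2=g_4=0$. The initial form for $(9,6,4,4)$ is then $x^2+y^3+yg_3$, and $\Gamma=E_7$ if $g_3\ne0$. If $g_3=0$, the initial form for $(15,10,6,6)$ is $x^2+y^3+g_5$. Here $g_5\ne0$ by \eqref{bound}, so $\Gamma=E_8$.

The remaining possibility is that $p=2$, $g_2=0$, and $\partial g_4/\partial w\ne0$. In $O$, substitute $x\mapsto x+ez^2$ with $e^2=g_4(1,a)$. The initial form for $(6,4,3)$ becomes $x^2+y^3$, and the initial form for $(9,6,4)$ becomes $x^2+y^3+\kappa yz^3$. Here
\[\kappa=b\,\frac{\partial g_4}{\partial w}(1,a)+g_3(1,a)+e\,g_1(1,a),\]
where $yg_3+xyg_1$ is the part of $F$ of weight 13 for $(6,4,3,3)$. (Multiples of 2 created by the substitution have weight at least 15.) Thus $\kappa\ne0$ for general $(a,b)$, and $\Gamma=E_7$. This is case (ii).

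\emph{The valuation.} In each case take the last system of four weights used above; in case (ii) this is $(6,4,3,3)$. The initial form of $t$ is $w-az$, up to a scalar. The initial form $F_0$ of $F$ is irreducible, and so is $F_0(x,y,z,az)$. Hence the weights induce valuations on $R$ and on $R/(t)$. We call the first $\nu$; by (R1), the second is $\nu_E$ for the stated vertex $E$. They agree on $g$ unless $w-az$ divides the initial form of $g$ in $\gr R$, and this happens for only finitely many $a$.

By adjunction on the weighted blowup, the log discrepancy of $\nu$ is the sum of the four weights minus $\wt F$, which is $\mu+1$ in each case. The last assertion of (iii) follows from (R1), because in passing to the standard form we only scaled $y$ and added to it multiples of $z^s$ with $2s\ge d-1$.
\end{proof}

\section{Fixed singular points.}

Put $\fa=\mm\OO_Y$, and let $\nn_Q$ be the maximal ideal of a closed point $Q\in Y$. We call $Q$ \emph{fixed} if $\fa\subset\nn_Q^2$, that is, if every $Y_t$ is singular at $Q$. There are finitely many fixed points, since some $Y_t$ is normal.

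Let $X_t$ be a rational double point, not necessarily general, with fundamental cycle $Z=\sum m_EE$. Let $Q$ be a singular point of $Y_t$, with graph $\Delta\subset\Gamma$ and fundamental cycle $\sum z_EE$. By (R2), $Q$ is fixed if and only if $m_E\ge2z_E$ for all $E\in\Delta$. In that case we also call $\Delta$ fixed.

A \emph{tail} is a chain at the end of an arm of $\Gamma$ with multiplicities $1,2,\dots,m-1$, whose only neighbor has multiplicity $m$. Tails are tame.

\begin{lemma}\label{list}
A tame subgraph $\Delta$ which is not a tail is fixed, and contains a vertex of multiplicity at least $h(\Delta)$. If $\Delta$ is not a chain, it is $D_4\subset E_8$, and this vertex is the trivalent one.

The proper subgraphs which are fixed but not tame are the following, where chains are described by their multiplicities.
\begin{enumerate}
\item[(a)] Chains $(2,\dots,2)$ with at least two vertices in $D_n$.
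\item[(b)] The chain $(2,3,2)$ in $E_6$; the chains $(2,3,4,2)$, $(2,3,4,3)$, $(2,3,4,3,2)$ in $E_7$; the chains $(2,3,4,5,6,3)$, $(2,3,4,5,6,4)$, $(2,3,4,5,6,4,2)$ in $E_8$.
\item[(c)] The chain $(3,4,5,6,4,2)$ in $E_8$.
\item[(d)] The subgraph $D_4$ of $E_7$; the subgraph $D_6$ and the two subgraphs $D_5$ of $E_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
A chain is fixed exactly when it has no vertex of multiplicity 1. Any other subgraph contains the trivalent vertex, with $z_E\ge2$ there, so it can be fixed only in $E_7$ or $E_8$. The rest is read off from table~\ref{forms}.
\end{proof}

We order singularity types by $A_1<A_2<\cdots$, with types $D$ and $E$ above all of these.

\begin{lemma}\label{drop}
Suppose that $\Delta$ is fixed but not tame. Then there is $f\in\mm$ with the following property. If the residue of $b\in R$ avoids a finite set and $X_{t+bf}$ is a rational double point, then $Y_{t+bf}$ has smaller type at $Q$ than $Y_t$.
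\end{lemma}

\begin{proof}
Choose $f$ which generates $\OO(-Z)$ at every point where two exceptional curves meet on the minimal resolution of $X_t$.

Suppose first that $\Delta=A_{h-1}$, with multiplicities $m_1,\dots,m_{h-1}$. In $\widehat\OO_{Y,Q}$ we may write $t=xy-z^h$, up to a unit. Then $f=tg+f_1$, where $f_1$ is a series in the monomials $x^rz^s$ and $y^rz^s$. On the $i$-th curve of the chain, $x,y,z$ have orders $i,h-i,1$, and these monomials have linearly independent initial forms. So every monomial of $f_1$ has order at least $m_i$ on that curve. By the choice of $f$, the monomial with orders $(m_i,m_{i+1})$ on two consecutive curves occurs in $f_1$.

Up to a unit, $t+bf$ equals $xy-z^h+\beta f_1$, where the residue of $\beta$ is a nonconstant fractional linear function of that of $b$. We use the fact that, in every characteristic, the conic $\sum_{i\le j}a_{ij}x_ix_j$ is smooth if and only if
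\[\delta=4a_{11}a_{22}a_{33}+a_{12}a_{13}a_{23}-a_{11}a_{23}^2-a_{22}a_{13}^2-a_{33}a_{12}^2\ne0.\]

In case (a), $z^2$ occurs in $f_1$. So $\delta$ has a nonzero linear term in $\beta$, and the new type is $A_1$.

In case (b), put $N=m_{h-1}$, which is less than $h$. The monomial $xz$ occurs in $f_1$, with some coefficient $c\ne0$. The part of $f_1$ not involving $x$ begins with a nonzero form $\Psi(y,z)$ of degree $N$. If $N\ge3$, the initial form for the weights $(N-1,1,1)$ is
\[x(y+\beta cz)+\beta\Psi(y,z).\]
Since $\Psi(-\beta c,1)\ne0$ for general $\beta$, the new type is $A_{N-1}$. If $N=2$, then $\Psi=\lambda yz+\lambda'y^2$, because $m_2=3$ excludes $z^2$. With $\gamma$ the coefficient of $x^2$ in $f_1$, we get
\[\delta=c\lambda\beta^2-(\gamma\lambda^2+\lambda'c^2)\beta^3.\]
This is a nonzero polynomial, so the new type is $A_1$.

In case (c), the initial form for the weights $(2,2,1)$ is $xy+\beta(cxz^2+c'y^2)$ with $cc'\ne0$. The new type is $A_3$.

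In case (d), the quadratic part of $t$ is a square $x^2$. It suffices to show that the quadratic part of $t+bf$ is a square for only finitely many residues $b$. If not, the quadratic part of $f$ is a multiple of $x^2$ when $p\ne2$, and is a square when $p=2$. Either way, on $Y_t$ we have $f=g^2+\varphi$ with $g\in\nn_Q$ and $\varphi\in\nn_Q^3$. Recall that $\nu_E(f)=m_E$ and $\nu_E(\varphi)\ge3z_E$. There are three possibilities for $\Delta$.

If $\Delta=\{v_0,v_2,\dots,v_5\}$ or $\{v_0,v_2,\dots,v_6\}$ in $E_8$, then $E=v_4$ has $m_E=5$ and $z_E=2$. This gives $2\nu_E(g)=5$, which is absurd.

If $\Delta=D_4\subset E_7$, then $g$ has order 2 on $v_3$. It has order at least 2 on $v_2$ and on $v_4$, and at least 1 on $v_0$. This contradicts \eqref{convex}.

Finally, let $\Delta=\{v_0,v_1,\dots,v_4\}$ in $E_8$. Then $g$ has order at least 3 on $v_3$, and hence at least 2 on $v_0$ and on $v_4$. So $\varphi$ has order exactly 3 on $v_0$, and therefore at most 6 on $v_3$. It has order at least 4 on $v_4$ and at least 6 on $v_2$. Now \eqref{convex} at $v_3$ gives $12\ge3+4+6$, a contradiction.
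\end{proof}

Let $C$ be a component of $\pi^{-1}(P)$, with reduced ideal $I\subset\OO_Y$. Each $f\in\mm$ defines a section $\sigma_f$ of the conormal bundle $I/I^2$, which depends linearly on the class of $f$ in $\mm/\mm^2$. The surface $Y_t$ is singular at $Q\in C$ exactly when $\sigma_t$ vanishes at $Q$. More precisely,
\begin{equation}\label{order}
\ord_Q\sigma_t=\begin{cases}\min(a,h-a)&\text{if $\Delta=A_{h-1}$ and $C$ meets its $a$-th curve,}\\ 2&\text{if $\Delta=D_4$.}\end{cases}
\end{equation}
Indeed, if $t=xy-z^h$ and $1<a<h-1$, then $I=(x-\varepsilon z^a,\,y-\varepsilon^{-1}z^{h-a})$ for a unit $\varepsilon$. If $a$ is 1 or $h-1$, then $x$ or $y$ is a parameter on $C$. In type $D_4$, the tangent direction of $C$ is a simple zero of the cubic in the standard form.

\begin{lemma}\label{stable}
Suppose that $\Delta$ is fixed and tame. Then for general $t'$, the surface $Y_{t'}$ has the same graph at $Q$ as $Y_t$, and the components $C$ through $Q$ are attached to it in the same way. In particular, $\ord_Q\sigma_{t'}=\ord_Q\sigma_t$ on each such $C$.
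\end{lemma}

\begin{proof}
Put $h=h(\Delta)$. Let $E\in\Delta$ have $m_E\ge h$, as in lemma~\ref{list}. Give $\widehat\OO_{Y,Q}$ parameters and weights which put $t$ in standard form and induce $\nu_E$. Then $t$ has weight $h$, and by (R1) every element of $\fa$ has weight at least $h$. Taking the part of weight $h$ thus defines a linear map on $\mm/\mm^2$.

In types $A$ and $D_4$, every form of weight $h$ in a Zariski neighborhood of the standard form is carried to it by a graded automorphism. So a general $t'$ is also in standard form for the same filtration, and has the same type.

In type $D_4$, the curves through $Q$ meet end vertices by (R2). They meet distinct ones, because a Dynkin diagram has at most one branch point. So there is only one way to attach them.

In type $A_{h-1}$, with weights $(i,h-i,1)$, put
\[\rho_C=\min\bigl(\ord_Cx/i,\ \ord_Cy/(h-i),\ \ord_Cz\bigr),\]
where $\ord_C$ is the order at $Q$ of the restriction to $C$. Let $P_C$ be the point where the proper transform of $C$ meets the exceptional divisor $\PP(i,h-i,1)$ of the weighted blowup. Both $\rho_C$ and $P_C$ depend only on the filtration, so they are the same for $t$ and $t'$.

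Suppose that $C$ meets the $a$-th curve. If $a=i$, then $\rho_C=1$. If $a<i$, then $\rho_C=a/i$ and $P_C=(1:0:0)$. If $a>i$, then $\rho_C=(h-a)/(h-i)$ and $P_C=(0:1:0)$. These two points have isotropy of orders $i$ and $h-i$. Hence the pairs $(\rho_C,P_C)$ determine all the attachments, up to reversing the chain. The last assertion follows from \eqref{order}.
\end{proof}

\begin{proposition}\label{fixed}
For general $t$, the graph of $Y_t$ at each fixed point is tame. This graph and the attachments of the curves to it do not depend on $t$.
\end{proposition}

\begin{proof}
Let $Q$ be a fixed point. In the open set given by proposition~\ref{reid}, choose $t$ for which the type at $Q$ is smallest. For general $b$, the element $t+bf$ lies in the same open set. By lemma~\ref{drop}, the graph at $Q$ must be tame. Now apply lemma~\ref{stable}, and intersect the resulting open sets over all fixed points.
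\end{proof}

\section{Moving singular points, and the first half of the main theorem.}

Let $C$ be a component of $\pi^{-1}(P)$, with ideal $I$. By lemma~\ref{partial}, some $Y_t$ is regular at the generic point of $C$. So near a general point of $C$ we can write
\begin{equation}\label{generic}
I=(s,u),\qquad\fa=(s,u^m).
\end{equation}
Here $m$ is the length of the fiber along $C$. It equals the multiplicity of $C$ in $Z$ for every section which is a rational double point.

Let $\Sigma$ be a finite set containing the fixed points, the points where components meet, and the points where \eqref{generic} fails. If the valuation $\nu$ of proposition~\ref{reid} is centered at a closed point of $Y$, we include that point too.

For general $t$, the surface $Y_t$ is regular at the points of $\Sigma$ which are not fixed. On $C-\Sigma$, the sheaf $\fa/I\fa$ is a rank 2 bundle generated by $\mm/\mm^2$, so a general $t$ gives a nowhere vanishing section of it. Therefore $\fa\OO_{Y_t}$ is invertible along $C-\Sigma$. If $m=1$, it also follows that $Y_t$ is regular there.

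If $m\ge2$, the image of $\fa$ in $I/I^2$ is a line bundle $\LL_C$, generated by the sections $\sigma_f$. It is a subbundle except at the fixed points. For general $t$, the section $\sigma_t$ generates $\LL_C$ at the points of $\Sigma$. Its zeros as a section of $\LL_C$ are exactly the singular points of $Y_t$ on $C$ which are not fixed. We call them \emph{moving}.

The $\sigma_f$ form a linear system without base points on a curve. So for general $t$, the number of moving points on $C$ is constant, and $\sigma_t$ vanishes to the same order at each of them. This order is the inseparable degree of the map defined by the system.

A moving point is a simple zero if and only if its graph is a tail. For at a simple zero we have $t=\alpha s+\beta u^m$, with $\beta$ a unit and $\alpha,s,u$ a regular system of parameters. This is an $A_{m-1}$ point with $C$ attached at one end, and $s$ has orders $1,\dots,m-1$ on its chain. The converse follows from \eqref{order}.

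\begin{proposition}\label{moving}
Let $t$ be general, and let $\Delta$ be the graph of a moving point $Q\in C$. Then either $\Delta$ is a tail, or $p=2$ and $\Delta$ is wild.
\end{proposition}

\begin{proof}
The only neighbor of $\Delta$ in $\Gamma$ is $C$, which has multiplicity $m\ge2$. Since $\fa\OO_{Y_t}$ is invertible at $Q$, the cycle $Z$ has intersection number 0 with every curve of $\Delta$.

If $\Delta$ does not contain the trivalent vertex, it is a chain at the end of an arm. Its multiplicities, followed by $m$, are then $c,2c,3c,\dots$ for some $c$. As $\Delta$ is not fixed, $c=1$ and $\Delta$ is a tail.

Suppose that $\Delta$ contains the trivalent vertex. Then $\Gamma\ne D_4$, since $Z\cdot v_2\ne0$ in $D_4$. Let $\nu$, $E$, $\mu$ be as in proposition~\ref{reid}. We claim that
\begin{equation}\label{claim}
\parbox{.8\textwidth}{if $E\in\Delta$, then $\mu\le m$, and $\nu$ is the monomial valuation at the generic point of $C$ with $\nu(s)=\mu$ and $\nu(u)=1$.}
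\end{equation}

The center of $\nu$ on $Y$ is described by finitely many rational functions: generators of an affine chart over $R$, and generators of the ideal of the center. For general $t$, they have the same values under $\nu$ and $\nu_E$. So $Q$, which is the center of $\nu_E$, lies in the closure of the center of $\nu$. Since $Q\notin\Sigma$, the center of $\nu$ is the generic point of $C$.

On the two-dimensional regular local ring $\OO_{Y,C}$, the log discrepancy of $\nu$ is at least $\nu(s)+\nu(u)$, with equality only if $\nu$ is monomial in $s,u$. That log discrepancy is $\mu+1$. Since $\nu(\fa)=\mu$, we have $\nu(s)\ge\mu$ and $m\nu(u)\ge\mu$. The claim follows. We now go through the three cases of proposition~\ref{reid}.

In case (i) we have $E=v_3\in\Delta$, so $m\ge\ell(\Gamma)$. This is impossible, because only $v_3$ has multiplicity $\ell(\Gamma)$.

In case (ii), suppose that $v_2\in\Delta$. Then $m\ge3$, so $C=v_4$ and $v_1\in\Delta$. But $Z\cdot v_1\ne0$. Hence $v_2\notin\Delta$, which means that $C=v_2$ and $\Delta$ is wild.

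In case (iii), $C=v_j$ with $2\le j\le n-3$, and $\Delta=\{v_{j+1},\dots,v_n\}$. Suppose that $j<d-1$, so that $E\in\Delta$. By \eqref{claim}, $y$ lies in the ideal of $\OO_{Y,C}$ generated by the $s^au^b$ with $2a+b\ge d-1$. On $Y_t$ the function $s$ vanishes to order at least 2 along $C$, so $y$ vanishes there to order at least $d-1$. But that order is $j$, a contradiction. Thus $d-1\le j\le n-3$. This forces $n\ge d+2$, hence $p=2$ and $n\le2d-2\le2j$. So $r=n-j$ satisfies $3\le r\le n/2$, and $\Delta$ is wild.
\end{proof}

\begin{proof}[Proof of the first half of the Main Theorem]
By propositions~\ref{reid}, \ref{fixed} and \ref{moving}, it remains only to see that the partial resolution graph does not depend on the general element $t$.

The vertices of $\Gamma_0$ are the components of $\pi^{-1}(P)$. Two of them are adjacent exactly when they meet at a point which is not fixed. The graphs at the fixed points, with their attachments, are independent of $t$. So are the number of moving points on each curve $C$ and whether they are tails. There is at most one wild component, since it contains the trivalent vertex. Its size and its attachment are determined by $\Gamma$ and by the rest of the graph.
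\end{proof}

\section{Construction of the examples.}

We follow Pinkham's method \cite{P} of deforming a partial resolution. Given $\Gamma_0\subset\Gamma$, let $X_0\subset\mathbb A^3_k$ be defined by the standard form of type $\Gamma$, and let $Y_0\to X_0$ be the partial resolution with this graph.

For $N\ge2$, let $\Lambda$ be a complete discrete valuation ring with uniformizer $\tau$ such that $\Lambda/(\tau^N)\cong k[\tau]/(\tau^N)$. We may take $k[[\tau]]$ or, if $p>0$, any sufficiently ramified finite extension of the Witt vectors.

\begin{lemma}\label{deform}
Any first order deformations of the singular points of $Y_0$ are induced by a first order deformation of $Y_0$.

Let $\YY$ be a deformation of $Y_0$ over $k[\tau]/(\tau^N)$ which has embedding dimension $3$ at those points. Then there is a small resolution $Y\to X=\Spec\Lambda[[x,y,z]]/(F)$ whose reduction modulo $\tau^N$ is obtained from $\YY\to\Spec H^0(\OO_\YY)$ by completing the base at the origin.
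\end{lemma}

\begin{proof}
The surface $Y_0$ has isolated hypersurface singularities, and coherent sheaves on it have no $H^2$. So its deformation functor is smooth over $\Lambda$, and maps onto the product of the local deformation functors. Let $\Lambda[[u_1,\dots,u_e]]$ be a hull.

Since $H^1(\OO_{Y_0})=0$, deformations of $Y_0$ blow down to deformations of $X_0$ \cite[Theorem 1.4]{W}. Likewise, deformations of the minimal resolution blow down to deformations of $Y_0$. By Artin \cite[Theorem 3]{A2}, in every characteristic the deformation space of the minimal resolution of a rational double point maps finitely onto that of the point. Since $X_0$ is smoothable, there is therefore a nonzero $\delta\in\Lambda[[u_1,\dots,u_e]]$ which vanishes wherever the induced deformation of $X_0$ fails to be smooth.

The deformation $\YY$ specifies the $u_i$ modulo $\tau^N$. Lift them to $\Lambda$ so that $\delta\ne0$. An ample line bundle on $Y_0$ lifts to the resulting formal deformation, so Grothendieck's existence theorem gives a projective birational morphism $Y\to X$. The scheme $Y$ is regular by the hypothesis on $\YY$, and $X-P$ is regular because $\delta\ne0$. The trivialization of $\omega_{Y_0}$ lifts, since $H^1(\OO_{Y_0})=0$. Thus $Y\to X$ is crepant, and so it is an isomorphism over $X-P$.
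\end{proof}

In these examples the particular section $\tau$ has the required graph. We must arrange that the general section has the same one.

\begin{proof}[Proof of the second half of the Main Theorem]
There are three cases.

\medskip
\emph{All components are tame.} At each singular point $f_0=0$ of $Y_0$, prescribe the first order deformation $f_0=\tau$, and apply lemma~\ref{deform}. By lemma~\ref{stable}, the sections given by $\tau$ and by a general $t$ have the same graphs and attachments at the fixed points. The same lemma shows that $\sigma_\tau$ generates each $\LL_C$ at the fixed points, since $\sigma_t$ does.

By lemma~\ref{list}, the other singular points of $Y_\tau$ are tails. So $\sigma_\tau$ has only simple zeros in $\LL_C$, one for each tail attached to $C$. The general $\sigma_t$ then has the same number of simple zeros. Hence the two graphs agree.

\medskip
\emph{$p=2$, and $\Gamma=E_7$ has a wild component.} Let $Q$ be the $A_5$ point of $Y_0$, and let $C=v_2$. The vertex $v_1$ either lies in $\Gamma_0$ or is a fixed tame component, which we deform as before. At $Q$ we prescribe $f_0=g\tau$, with $g$ a unit to be chosen.

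The curve $C$ meets $v_3$, the second curve of the chain. By \eqref{order} and lemma~\ref{stable}, the section $\sigma_\tau$ of $\LL_C$ has a double zero at $Q$ and no other zero. So $\deg\LL_C=2$.

Give $\widehat\OO_{Y,Q}$ parameters $\xi,\eta,\zeta$ of weights $(2,4,1)$ inducing $\nu_{v_3}$, chosen so that $I=(\xi,\eta)$. The coordinates $x$ and $y$ of $X$ have orders 9 and 6 along $v_3$, so they have weight at least 6. Modulo $I^2$ they therefore lie in $(\xi\zeta^4,\eta\zeta^2)$. Thus $\sigma_x$ and $\sigma_y$ vanish to order at least 2 at $Q$, and are constant multiples of $\sigma_\tau$. It follows that the linear system on $C$ is spanned by $\sigma_\tau$ and $\sigma_z$, and that $\sigma_z/\sigma_\tau$ has a double pole at $Q$ and no other pole.

Near $Q$, write $z\equiv z_0+\tau z_1$ modulo $\tau^2$, where $z_0$ is a fixed power series representing $z|_{Y_0}$. The ratio $\varphi$ of the classes of $z_0$ and $f_0$ in the conormal bundle is a Laurent series on $C$ which does not depend on $g$. We have
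\[\sigma_z/\sigma_\tau=g\varphi+z_1\quad\text{on $C$ near $Q$.}\]
In particular, $\varphi$ has a double pole. Let $\theta$ be a rational function on $C\cong\PP^1$ whose only pole is a simple pole at $Q$. Choose $g$ with $g|_C=\theta^2/\varphi$. Then $\sigma_z/\sigma_\tau-\theta^2$ has no poles, so it is constant.

Since $p=2$, every nonzero $\sigma_t$ now has a double zero. So for general $t$ the moving point on $C$ is not a tail, and by proposition~\ref{moving} it is wild. As $C$ has multiplicity 3, the general section has type $E_7$ with $C=v_2$. The vertex $v_1$ lies in its $\Gamma_0$ exactly when $\pi^{-1}(P)$ has two components. This is the required graph.

\medskip
\emph{$p=2$, and $\Gamma=D_n$ has a wild component $D_r$.} Put $j=n-r$, so that $j\ge r\ge3$. Write $\Gamma_0=\{v_{i_1},\dots,v_{i_s}\}$ with $0=i_0<i_1<\dots<i_s=j$. The other components are tame, so each gap $i_l-i_{l-1}$ is 1 or 2. Let $\alpha$ gaps equal 1 and $\beta$ gaps equal 2; then $\alpha+2\beta=j$.

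The following construction is suggested by Tyurina's treatment of $D_n$, as presented in \cite[\S4]{KM}. Over $k[z,\tau]$, consider the conic bundle
\[\xi^2+z\eta^2+\zeta\,M_r(\xi,\eta,z)+\tau\zeta^2=0\]
in the projective plane with coordinates $(\xi:\eta:\zeta)$. The divisor $H=\{\zeta=0\}$ is $\Spec k[U,\tau]$, where $U=\xi/\eta$ and $U^2=z$. The family is smooth over $k[\tau]$ along $H$.

Take the gaps in turn, from the last to the first. For a gap 1 blow up the curve $U=0$, and for a gap 2 blow up the curve $U^2=\tau$, each time inside the proper transform of $H$. Finally remove the proper transform of $H$, and call the result $\YY$. The centers are regular and flat over $k[\tau]$. So $\YY$ is regular along $\tau=0$, and the blowups commute with reduction modulo $\tau$.

For $\tau=0$, the conic bundle has a $D_r$ point on the double line $C$ over $z=0$. On the minimal resolution, $C$ is a $(-1)$-curve meeting the first vertex of $D_r$ (the middle vertex if $r=3$). A gap 1 blows up the point where $H$ meets the fiber. A gap 2 does this twice and contracts the first exceptional curve. After all $j$ point blowups, the curves of the fiber which miss $H$ are $(-2)$-curves forming $D_n$, with $C=v_j$. Those which are not contracted form $\Gamma_0$.

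Write $\phi=U^\alpha(z+\tau)^\beta=\phi_0+U\phi_1$ with $\phi_i\in k[z,\tau]$, and put
\[x=(\phi_0\xi+z\phi_1\eta)/\zeta,\qquad y=(\phi_0\eta+\phi_1\xi)/\zeta.\]
On $H$ the numerators restrict to $U\phi\eta$ and $\phi\eta$, and $\phi$ is the product of the equations of the centers. So $x$ and $y$ are regular on $\YY$, and $1/y$ is a local equation for the proper transform of $H$. Hence $(x,y,z,\tau)$ maps $\YY$ properly and birationally onto a hypersurface. From $x^2+zy^2=\phi^2(\xi^2+z\eta^2)/\zeta^2$ we find its equation:
\[F=x^2+y^2z+(z+\tau)^\beta M_{r+\alpha}+\tau z^\alpha(z+\tau)^{2\beta}.\]
For $\tau=0$ this is the standard form of $D_n$. Thus $\YY$ is a deformation of $Y_0$.

Put $d=j+1$, and apply lemma~\ref{deform} with $N=3d$. We obtain a small resolution whose equation agrees with $F$ modulo $\tau^N$, and for which $2\in(\tau^N)$. Lemma~\ref{wildD} applies to it, with $w=\tau$ and $G=\tau z^\alpha(z+\tau)^{2\beta}$. The odd monomials of $F$ have weight $n+d-1$. This is greater than $2d$ because $r\ge3$, and at most $3d-3$ because $r\le j$. So $W=n+d-1$, and the general section has type $D_n$.

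As in the tame case, the graphs for $\tau$ and for general $t$ agree at the fixed points, and have the same tails on the curves other than $C$. The moving points on $C$ must therefore account for the remaining $r\ge3$ vertices. A tail on $C$ has only one vertex, and $C$ already has the neighbor $v_{j-1}$, so these points cannot be tails. By proposition~\ref{moving}, there is a single moving point on $C$, and it is wild of type $D_r$. Hence the general section has the required graph.
\end{proof}

\begin{thebibliography}{CKM}

\bibitem[A1]{A1} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[A2]{A2} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem[A3]{A3} M. Artin, \emph{Coverings of the rational double points in characteristic $p$}, Complex Analysis and Algebraic Geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

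\bibitem[BW]{BW} G. Brown and M. Wemyss, \emph{The classification of smooth 3-fold flops}, arXiv:2610.31073.

\bibitem[CKM]{CKM} H. Clemens, J. Koll\'ar, and S. Mori, \emph{Higher dimensional complex geometry}, Ast\'erisque \textbf{166} (1988).

\bibitem[H]{H} M. Hirokado, \emph{Canonical singularities of dimension three in characteristic 2 which do not follow Reid's rules}, arXiv:1607.08664.

\bibitem[HW]{HW} C. Huneke and K.-i. Watanabe, \emph{Upper bound of multiplicity of F-rational rings and F-pure rings}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5021--5026.

\bibitem[IR]{IR} S. Ishii and A. Reguera, \emph{Singularities in arbitrary characteristic via jet schemes}, arXiv:1510.05210.

\bibitem[KM]{KM} S. Katz and D. R. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. \textbf{1} (1992), 449--530.

\bibitem[Kw]{Kw} Y. Kawamata, \emph{General hyperplane sections of nonsingular flops in dimension 3}, Math. Res. Lett. \textbf{1} (1994), 49--52.

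\bibitem[L]{L} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IHES \textbf{36} (1969), 195--279.

\bibitem[LT]{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[P]{P} H. Pinkham, \emph{Factorization of birational maps in dimension 3}, Singularities, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 343--371.

\bibitem[R]{R} M. Reid, \emph{Minimal models of canonical 3-folds}, Algebraic Varieties and Analytic Varieties, Adv. Stud. Pure Math. \textbf{1} (1983), 131--180.

\bibitem[S]{S} J. D. Sally, \emph{Tangent cones at Gorenstein singularities}, Compositio Math. \textbf{40} (1980), 167--175.

\bibitem[Ta]{Ta} H. Tanaka, \emph{Elliptic singularities and threefold flops in positive characteristic}, arXiv:2308.08118.

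\bibitem[W]{W} J. Wahl, \emph{Equisingular deformations of normal surface singularities, I}, Ann. of Math. \textbf{104} (1976), 325--356.

\end{thebibliography}

\end{document}
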